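\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Klyachko's Theorem for Lie Powers\\in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p$ and every $n$, we find all indecomposable projective modules of the symmetric group $S_n$ in characteristic $p$ that are summands of the Lie module. This completes the modular analogue of Klyachko's theorem, which Bryant and Johnson left open in degrees $p^k$ and $2p^k$. We also compute the multiplicity of each such summand up to an absolute constant factor.
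\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional vector space over an infinite field $F$ of characteristic $p>0$, and let $L^n(V)\subseteq V^{\otimes n}$ be the component of degree $n$ of the free Lie algebra on $V$. This paper compares the indecomposable summands of these two $\GL(V)$-modules. We show (Theorems~\ref{thm:main} and~\ref{thm:mult}, Corollary~\ref{cor:gl}) that at most three summands of $V^{\otimes n}$ are missing from $L^n(V)$. When $\dim V\geq n$, we list the missing ones and show that all others keep about $1/n$ of their multiplicity.

In characteristic zero the answer is a theorem of Klyachko~\cite{Kl}. For $n\geq2$, the only highest weights that occur in $V^{\otimes n}$ and not in $L^n(V)$ are
\begin{equation}\label{eq:Kl}
(n),\qquad (1^n)\ \text{ with } n\geq3,\qquad (2,2),\qquad (2,2,2).
\end{equation}
Swanson~\cite{Sw} later estimated the multiplicities of the others. The modular question was taken up by Bryant and Johnson~\cite{BJ} and by Erdmann and Johnson~\cite{EJ}.

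\begin{problem}\label{prob}
In characteristic $p$, determine the indecomposable summands of $V^{\otimes n}$ that are isomorphic to summands of $L^n(V)$.
\end{problem}

For $\dim V\geq n$, this amounts to finding the projective summands of the Lie module $\Lie(n)$ of $S_n$. These summands also govern the natural decompositions of loop suspensions found by Selick and Wu~\cite{SW}. Bryant and Johnson proved an analogue of Klyachko's theorem when $n$ is not of the form $p^k$ or $2p^k$. Erdmann and Johnson studied the remaining degrees for $\dim V=2$, and found that the highest weight $(n-1,1)$ is an additional exception in $p$-power degree. The decomposition theorem of Bryant and Schocker~\cite{BS} produces no projective summands when $n$ is a power of $p$ (see~\cite{BLT}). The modules $\Lie(8)$ for $p=2$ and $\Lie(9)$ for $p=3$ were decomposed by computer~\cite{SW2,BDEM}.

The simple $FS_n$-modules $D^\lambda$ are indexed by the $p$-regular partitions of $n$, as in~\cite{James}. For a simple module $D$, let $m(D)$ be the multiplicity of its projective cover $P(D)$ as a summand of $\Lie(n)$. Write $N=D^{(n-1,1)}$ for the heart of the natural permutation module. Our first result is the classification.

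\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $D$ be a simple $FS_n$-module. Then $m(D)>0$, with the following exceptions, in all of which $m(D)=0$.

For $n\leq6$, $D=D^\lambda$ with $\lambda$ as in Table~\ref{table}.

For $n\geq7$, $D$ belongs to one of three families:
\begin{enumerate}
\item $D$ is the trivial module or the sign module;
\item $n$ is a power of $p$ and $D=N$;
\item $p$ is odd, $n$ is twice a power of $p$, and $D=N\otimes\sgn$.
\end{enumerate}
\end{theorem}

The second result gives the order of magnitude of the multiplicities.

\begin{theorem}\label{thm:mult}
There is a constant $c>0$, independent of $p$ and $n$, such that every simple $FS_n$-module $D$ that is not an exception in Theorem~\ref{thm:main} satisfies
\[
c\,\frac{\dim D}{n}\leq m(D)\leq 10\,\frac{\dim D}{n}.
\]
\end{theorem}

The indecomposable summands of $V^{\otimes n}$ are the tilting modules $T(\lambda)$, where $\lambda$ is $p$-regular with at most $\dim V$ parts, and $T(\lambda)$ occurs $\dim D^\lambda$ times; see~\cite{DE}.

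\begin{corollary}\label{cor:gl}
Let $\lambda$ be a $p$-regular partition of $n\geq2$ with at most $\dim V$ parts. If $D^\lambda$ is not an exception in Theorem~\ref{thm:main}, then $T(\lambda)$ is a summand of $L^n(V)$, with multiplicity at least $c\dim D^\lambda/n$. If $D^\lambda$ is an exception, and either $\dim V\geq n$ or $p\nmid n$, then $T(\lambda)$ is not a summand of $L^n(V)$.
\end{corollary}

Our method comes from the work of Prasad, Velmurugan and Staroletov~\cite{PVS} on minimal polynomials in complex spin representations. They place an $n$-cycle in a wreath product of cyclic groups, where a non-constant tuple of characters of the base group forces a whole coset of eigenvalues to occur. They then pass to elements with several cycles by restricting to Young subgroups. We use a counting version of the first step when $p\nmid n$. When $p\mid n$, the eigenvalues of an $n$-cycle no longer determine $m(D)$. We show that $m(D)$ is instead bounded below by eigenvalue multiplicities of elements with two cycles, both of length prime to $p$. Embeddings of higher Lie modules were used by Schocker~\cite{Sch} to prove Klyachko's theorem in characteristic zero, and free subalgebras are a standard tool for modular Lie powers~\cite{BS}.

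Section~\ref{sec:prelim} expresses $m(D)$ as a rank and computes it for some special modules. Section~\ref{sec:cycles} treats degrees prime to $p$, and Section~\ref{sec:young} contains the passage to Young subgroups. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:mult} in Section~\ref{sec:mult}.

\section{Computing Multiplicities in the Lie Module}\label{sec:prelim}

\subsection{The rank of the Dynkin element}

Every field is a splitting field for $S_n$, so we may assume that $F$ is algebraically closed. Identify $\sigma\in S_n$ with the word $x_{\sigma(1)}\cdots x_{\sigma(n)}$. Left multiplication in $FS_n$ is then substitution of letters, and right multiplication is place permutation. Put
\[
\omega_n=[\cdots[[x_1,x_2],x_3],\dots,x_n]\in\mathbb ZS_n.
\]
Then $\Lie(n)=FS_n\,\omega_n$ and $L^n(V)=V^{\otimes n}\omega_n$. We have $\omega_n^2=n\omega_n$, and $\omega_n=\omega_{n-1}(1-\gamma)$ for an $n$-cycle $\gamma$. The lattice $\mathbb ZS_n\omega_n$ is a direct summand of the abelian group $\mathbb ZS_n$. For these facts see~\cite{Re}.

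\begin{lemma}\label{lem:rank}
Let $D=D^\lambda$. Then $m(D)$ is the rank of $\omega_n$ on $D$. If $\lambda$ has at most $\dim V$ parts, then $T(\lambda)$ occurs at least $m(D)$ times as a summand of $L^n(V)$, and exactly $m(D)$ times if $\dim V\geq n$ or $p\nmid n$.
\end{lemma}

\begin{proof}
Put $A=FS_n$. Projective $A$-modules are injective. Hence a maximal projective submodule of $\Lie(n)$ has the form $Ae$ for an idempotent $e$, and $\Lie(n)=Ae\oplus I$, where the left ideal $I$ contains no nonzero idempotent. Thus $I$ lies in the radical of $A$. It follows that $e$ and $\omega_n$ generate the same left ideal of $\operatorname{End}_F(D)$, so they have the same rank on $D$. The rank of $e$ is the multiplicity of $P(D)$ in $Ae$, which is $m(D)$.

The module $V^{\otimes n}e$ is a summand of $V^{\otimes n}$ contained in $L^n(V)$, and $T(\lambda)$ occurs in it $m(D)$ times. If $p\nmid n$, we may take $e=\omega_n/n$, and then $V^{\otimes n}e=L^n(V)$. If $\dim V\geq n$, the Schur functor sends $L^n(V)$ to $\Lie(n)$ and $T(\lambda)$ to $P(D)$, which gives the reverse inequality.
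\end{proof}

Corollary~\ref{cor:gl} therefore follows from the two theorems. From now on, for any $FS_n$-module $M$, we write $m(M)$ or $m_n(M)$ for the rank of $\omega_n$ on $M$.

Suppose that $p\nmid n$. Let $\tau$ be an $n$-cycle and $\zeta\in F$ a primitive $n$-th root of unity. The modules $\Lie(n)$ and $\Ind_{\langle\tau\rangle}^{S_n}\zeta$ are projective, and by~\cite{Kl} they have the same Brauer character. So they are isomorphic, and
\begin{equation}\label{eq:eigen}
m(M)=\dim\Hom_{S_n}(\Lie(n),M)=\dim\{v\in M\mid \tau v=\zeta v\}.
\end{equation}
In particular, in these degrees $m$ is additive on composition factors and is preserved by reduction modulo $p$.

\begin{lemma}\label{lem:char0}
Let $\mu$ be a partition of $n\geq2$, and let $S^\mu$ be the Specht module over $F$.
\begin{enumerate}
\item If $\mu$ is listed in \eqref{eq:Kl}, then $m(D)=0$ for every composition factor $D$ of $S^\mu$.
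\item If $\mu$ is not listed in \eqref{eq:Kl} and $S^\mu$ is simple and projective, then $m(S^\mu)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\omega_n$ annihilates the integral Specht module, and hence every subquotient of its reduction. In the second case $S^\mu$ is the only simple module in its block. The component of $\mathbb Z_{(p)}S_n\omega_n$ in this block is nonzero by Klyachko's theorem. Its reduction is the corresponding component of $\Lie(n)$, which is thus a nonzero direct sum of copies of $S^\mu$.
\end{proof}

\subsection{The natural module and its twist}

\begin{lemma}\label{lem:natural}
Let $n\geq4$.
\begin{enumerate}
\item $m(N)=0$ if $n$ is a power of $p$, and $m(N)=1$ otherwise.
\item For odd $p$, $m(N\otimes\sgn)=0$ if $n$ is twice a power of $p$, and $m(N\otimes\sgn)=1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Simple $FS_n$-modules are self-dual, so we may compute with right modules. Realize the permutation module on the words $e_j=x^jyx^{n-1-j}$, $0\leq j<n$, and identify $e_j$ with the monomial $t^j$. Let $S$ be the submodule of vectors with coordinate sum zero, and let $s=1+t+\dots+t^{n-1}$. Then $N=S/(S\cap Fs)$.

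The vector $e_j\omega_n$ is the left-normed bracket of the word $e_j$. Thus $e_0\omega_n=-e_1\omega_n=(1-t)^{n-1}$, and $e_j\omega_n=0$ for $j\geq2$. Hence $S\omega_n$ is spanned by $(1-t)^{n-1}$. This vector lies in $Fs$ exactly when $(1-t)^n=1-t^n$, that is, when $n$ is a power of $p$.

Twisting by $\sgn$ replaces the bracket by the super bracket in which $x$ and $y$ are odd. Now
\[
e_0\omega_n=u:=\prod_{i=1}^{n-1}\bigl(1-(-1)^it\bigr).
\]
We have $e_1\omega_n=u$ and $e_2\omega_n=-2u$. Also $e_j\omega_n=0$ for $j\geq3$, because $[[x,x],x]=0$. So $S\omega_n=Fu$. For odd $n$, the coefficient of $t$ in $u$ vanishes, and $u\notin Fs$. For even $n$, we have $u\in Fs$ exactly when $(1-t^2)^{n/2}=1-t^n$, that is, when $n/2$ is a power of $p$.
\end{proof}

\section{Eigenvalues of $n$-cycles}\label{sec:cycles}

In this section $p\nmid n$. The argument is a quantitative form of the wreath product argument in~\cite[Section~5]{PVS}.

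\begin{proposition}\label{prop:cycle}
Let $p\nmid n$, and let $M$ be an $FS_n$-module. Then $m(M)\leq5\dim M/n$. If $n\neq1,6$, there is a fixed-point-free permutation $z_n\in S_n$ of prime order, independent of $M$ and even unless $n=2$, such that
\[
m(M)\geq\frac{\dim\,(z_n-1)M}{2n}.
\]
\end{proposition}

\begin{proof}
All generators of $\langle\tau\rangle$ are conjugate in $S_n$. By \eqref{eq:eigen}, the eigenspaces of $\tau$ for the primitive $n$-th roots of unity therefore have total dimension $\varphi(n)m(M)$, where $\varphi$ is Euler's function. This proves the upper bound when $n\mid6$. It also proves the lower bound for $n=2,3$, with $z_n=\tau$.

Assume that $n\nmid6$. Let $q=\ell^e$ be the largest prime power dividing $n$, so that $q\geq4$. Write $n=qk$, and put $z_n=\tau^{n/\ell}$. This permutation is even. The power $\tau^k$ is a product of disjoint $q$-cycles $w_1,\dots,w_k$, which $\tau$ permutes cyclically by conjugation. Fix a primitive $q$-th root of unity $\xi\in F$. For $\delta\in(\mathbb Z/q)^k$, let $M_\delta$ be the subspace on which each $w_i$ acts as $\xi^{\delta_i}$. Then $M=\bigoplus_\delta M_\delta$, and $\tau$ permutes the summands by shifting $\delta$ cyclically.

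Let $\Delta$ be the set of tuples $\delta$ whose sum is a unit of $\mathbb Z/q$. Then
\[
(z_n-1)M=\bigoplus_{\delta\in\Delta}M_\delta,
\]
and this subspace contains every eigenvector of $\tau$ whose eigenvalue has order $n$. Call $\delta$ \emph{periodic} if a nontrivial cyclic shift fixes it. Let $u$ and $v$ be the total dimensions of the spaces $M_\delta$ for non-periodic and for periodic $\delta\in\Delta$, respectively.

If $\delta\in\Delta$ is not periodic, then the sum of the $k$ translates of $M_\delta$ is induced from $\langle\tau^k\rangle$ to $\langle\tau\rangle$. On this sum, each $k$-th root of $\xi^{\delta_1+\dots+\delta_k}$ is an eigenvalue of $\tau$ of multiplicity $\dim M_\delta$. Since $q$ and $k$ are coprime, exactly $\varphi(k)$ of these roots have order $n$. Hence
\begin{equation}\label{eq:uv}
\frac{u}{k\varphi(q)}\leq m(M)\leq\frac{u}{k\varphi(q)}+\frac{v}{\varphi(n)}.
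\end{equation}

Every $\delta\in\Delta$ has a coordinate that is a unit; let $\delta_i$ be the first one. Define the class of $\delta$ to be the set of tuples in $\Delta$ obtained by replacing $\delta_i$ by any unit. The classes partition $\Delta$. Within a class, the spaces $M_\delta$ have the same dimension, because every automorphism of $\langle w_i\rangle$ is induced by a permutation of the support of $w_i$. A class has $q/2$ members if $\ell=2$, and at least $\ell^{e-1}(\ell-2)$ members if $\ell$ is odd. In both cases it has at least $\max(2,q/3)$ members.

A class contains at most one periodic tuple. Indeed, represent the coordinates by integers in $[0,q)$, and let $\eta\in\mathbb C$ be a primitive $k$-th root of unity. A periodic tuple satisfies $\sum_j\delta_j\eta^j=0$. Two tuples that differ in exactly one coordinate cannot both satisfy this equation.

Consequently $u\geq(u+v)/2$ and $v\leq3\dim M/q$. We also have $n/2\leq k\varphi(q)\leq n$ and $\varphi(n)\geq n\prod_{j=2}^q(1-1/j)=n/q$. Both bounds now follow from \eqref{eq:uv}.
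\end{proof}

\begin{corollary}\label{cor:coprime}
If $p\nmid n$ and $n\notin\{1,2,4,6\}$, then $m(D)>0$ for every simple $FS_n$-module $D$ with $\dim D>1$.
\end{corollary}

\begin{proof}
The normal closure of $z_n$ is $A_n$, which acts nontrivially on $D$.
\end{proof}

\section{Restriction to Young Subgroups}\label{sec:young}

\subsection{Brackets of Lie elements}

In this subsection $V$ has basis $x_1,\dots,x_n$. For a submodule $B\subseteq\Lie(j)$, the subspace $V^{\otimes j}B\subseteq L^j(V)$ is spanned by the results of all substitutions in elements of $B$.

\begin{lemma}\label{lem:bracket}
Let $J$ be a finite set of positive integers, and let $B_j\subseteq\Lie(j)$ be a projective submodule for each $j\in J$. Put $W=\bigoplus_{j\in J}V^{\otimes j}B_j$, and let $H$ be the Lie subalgebra generated by $W$. If $W\cap[H,H]=0$, then every simple $FS_n$-module $D$ satisfies
\[
m(D)\geq\sum_{\substack{a,b\in J,\ a<b\\ a+b=n}}\dim\Hom_{S_a\times S_b}(B_a\boxtimes B_b,D).
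\]
\end{lemma}

\begin{proof}
By the Shirshov--Witt theorem, a subalgebra of a free Lie algebra over a field is free~\cite[Theorem~2.5]{Re}. Since $H$ is positively graded and $W$ is a graded complement to $[H,H]$, it follows that $H$ is the free Lie algebra on $W$. In particular, the bracket $\Lambda^2W\to H$ is injective. Taking the part of degree one in each $x_i$ gives an embedding of $FS_n$-modules
\[
\bigoplus_{\substack{a,b\in J,\ a<b\\ a+b=n}}\Ind_{S_a\times S_b}^{S_n}(B_a\boxtimes B_b)\hookrightarrow\Lie(n).
\]
The module on the left is projective, hence injective, so it is a summand of $\Lie(n)$. By Frobenius reciprocity, the multiplicity of $P(D)$ in it is the stated sum.
\end{proof}

\begin{proposition}\label{prop:two}
Let $J$ be a finite set of positive integers prime to $p$, with $1,6\notin J$. Suppose that no member of $J$ is a sum of two or more members of $J$, repetitions allowed. Then every simple $FS_n$-module $D$ satisfies
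\[
m(D)\geq\sum_{\substack{a,b\in J,\ a<b\\ a+b=n}}\frac{\dim\,(z_a-1)(z_b-1)D}{4ab},
\]
where $z_a$ and $z_b$ lie in the two factors of $S_a\times S_b$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:bracket} with $B_j=\Lie(j)$. The algebra $[H,H]$ vanishes in the degrees belonging to $J$, so the hypothesis of the lemma holds.

Fix $a$ and $b$. Let $M\subseteq D$ be the eigenspace of a $b$-cycle in $S_b$ for a primitive $b$-th root of unity. It is an $FS_a$-module, and by \eqref{eq:eigen} the corresponding term in Lemma~\ref{lem:bracket} equals $m_a(M)$. The space $(z_a-1)M$ is the same eigenspace in the $FS_b$-module $(z_a-1)D$. Two applications of Proposition~\ref{prop:cycle} give
\[
m_a(M)\geq\frac{\dim\,(z_a-1)M}{2a}=\frac{m_b\bigl((z_a-1)D\bigr)}{2a}\geq\frac{\dim\,(z_a-1)(z_b-1)D}{4ab}.\qedhere
\]
\end{proof}

\subsection{Permutations with disjoint supports}

Call a simple $FS_n$-module \emph{small} if it is one of $F$, $\sgn$, $N$ and $N\otimes\sgn$. We shall often use the fact that if $|X|,|Y|\geq3$ and $X\cap Y\neq\varnothing$, then $\Alt(X)$ and $\Alt(Y)$ generate $\Alt(X\cup Y)$.

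\begin{lemma}\label{lem:three}
Let $n\geq7$, and let $D$ be a simple $FS_n$-module. If $(x-1)(y-1)D=0$ for disjoint $3$-cycles $x$ and $y$, then $D$ is small.
\end{lemma}

\begin{proof}
We may assume that $\dim D>1$, so that $D^{A_n}=0$. By conjugation, the hypothesis holds for all pairs of disjoint $3$-cycles. Put
\[
x=(1\,2\,3),\qquad x'=(1\,4\,5),\qquad C=\{2,3,6,7,\dots,n\},\qquad U=(x'-1)D.
\]
Then $U\neq0$. The pointwise stabilizer of $U$ contains $\Alt(C)$ and is normalized by $x'$. If it contained $x$, it would contain $\Alt(\{1\}\cup C)$ and the conjugates of this group by $\langle x'\rangle$, and hence all of $A_n$. This is impossible, so there is $v\in U$ with $w=xv-v\neq0$.

By hypothesis, $\Alt\{4,\dots,n\}$ fixes $w$. The group $\Alt\{3,6,7,\dots,n\}$ fixes both $v$ and $xv$. Since $n\geq7$, these two groups generate $\Alt\{3,\dots,n\}$, which therefore fixes $w$. So for $i\neq j$ we may define $w_{ij}=gw$, where $g\in A_n$ is any element with $g(1)=i$ and $g(2)=j$.

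Similarly, for $i\in\{1\}\cup C$ we may define $v_i=gv$, where $g\in\Alt(\{1\}\cup C)$ and $g(1)=i$. We have $w=v_2-v_1$. Since $\Alt(\{1\}\cup C)$ is $2$-transitive, $w_{ij}=v_j-v_i$ for distinct $i,j\in\{1,2,3\}$. Since $A_n$ is $3$-transitive, we deduce that
\[
w_{ji}=-w_{ij},\qquad w_{ij}+w_{jk}=w_{ik}
\]
for all distinct $i,j,k$.

Let $e_1,\dots,e_n$ be the standard basis of the permutation module. The last two relations show that $e_j-e_i\mapsto w_{ij}$ defines a nonzero $A_n$-homomorphism from the sum-zero submodule to $D$. It factors through $N$, because $D^{A_n}=0$. Hence $D$ is a quotient of $\Ind_{A_n}^{S_n}N$, whose composition factors are $N$ and $N\otimes\sgn$.
\end{proof}

\begin{corollary}\label{cor:disjoint}
Let $n\geq7$, and let $D$ be a simple $FS_n$-module that is not small. Let $X$ and $Y$ be disjoint subsets of $\{1,\dots,n\}$, neither of size $4$, with $|Y|\geq3$. Then $(g-1)(h-1)D\neq0$ for all nontrivial $g\in\Sym(X)$ and $h\in\Sym(Y)$.
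\end{corollary}

\begin{proof}
Suppose that $(g-1)(h-1)D=0$. The elements of $\Sym(X)$ acting trivially on $(h-1)D$ form a normal subgroup. So we may replace $g$ by any element of its normal closure, and then do the same for $h$. Thus we may assume that $h$ is a $3$-cycle and that $g$ is a $3$-cycle or a transposition. In the second case, by conjugation, every transposition disjoint from $h$ acts trivially on $(h-1)D$. Hence so does every $3$-cycle disjoint from $h$. Both cases contradict Lemma~\ref{lem:three}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The case $n\geq7$}

Lemmas~\ref{lem:char0} and~\ref{lem:natural} decide the small modules. Let $D$ be any other simple module. If $p\nmid n$, then $m(D)>0$ by Corollary~\ref{cor:coprime}. Suppose that $p\mid n$, and put
\[
a=\begin{cases}2&\text{if }n\text{ is odd},\\ n/2-1&\text{if }n\equiv0\pmod4,\\ n/2-2&\text{if }n\equiv2\pmod4,\end{cases}
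\qquad b=n-a.
\]
Then $2\leq a<b$, and $a$ is coprime to $n$. Hence $p\nmid ab$ and $a\nmid b$. Moreover, $b$ is odd, and $a$ is odd or equal to $2$. So Proposition~\ref{prop:two} applies to $J=\{a,b\}$, and $(z_a-1)(z_b-1)D\neq0$ by Corollary~\ref{cor:disjoint}. Therefore $m(D)>0$.

\subsection{The case $n\leq6$}

We use the lists of simple modules and the decomposition matrices in~\cite{James}. The one-dimensional modules are decided by Lemma~\ref{lem:char0}, except that for $n=2$ and odd $p$ we note directly that $\omega_2$ is nonzero on $\sgn$. The simple projective modules are also decided by Lemma~\ref{lem:char0}; this covers all $p>n$. For $n\geq4$, the modules $N$ and $N\otimes\sgn$ are decided by Lemma~\ref{lem:natural}. Corollary~\ref{cor:coprime} covers $n=3,5$ with $p\nmid n$. This leaves nothing for $n\leq5$, and three cases for $n=6$.

\textbf{Case 1:} $p=2$ and $D=D^{(4,2)}$. This module is a composition factor of $S^{(2,2,2)}$, so $m(D)=0$ by Lemma~\ref{lem:char0}.

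\textbf{Case 2:} $p=5$ and $\dim D=8$. Then the composition factors of $S^{(4,2)}$ or of $S^{(2,2,1,1)}$ are $D$ and a one-dimensional module. Since $p\nmid n$, the function $m$ is additive and is preserved by reduction. So $m(D)>0$ by Klyachko's theorem.

\textbf{Case 3:} $p=3$ and $D=D^{(4,1,1)}=\Lambda^2N$. In characteristic $3$ we have $\Lie(4)=B\oplus B'$, where $B\cong S^{(3,1)}$ and $B'\cong S^{(2,1,1)}$ are simple projective modules in different blocks. The three elements $[[x_i,x_j],[x_k,x_l]]$ span a $3$-dimensional submodule on which a transposition has trace $-1$. This submodule must be $B'$. Hence $[L^2(V),L^2(V)]=V^{\otimes4}B'$, which meets $V^{\otimes4}B$ trivially. Thus Lemma~\ref{lem:bracket} applies with $J=\{2,4\}$, $B_2=\Lie(2)=\sgn$ and $B_4=B$.

The restriction of $N$ to $S_2\times S_4$ is $(\sgn\boxtimes F)\oplus(F\boxtimes B)$. So the restriction of $\Lambda^2N$ has $\sgn\boxtimes B$ as a summand, and $m(D)>0$.

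The modules with $m(D)=0$ found in this way are those in Table~\ref{table}. \qed

\section{Proof of Theorem~\ref{thm:mult}}\label{sec:mult}

For the lower bound we need a quantitative form of Lemma~\ref{lem:three}.

\begin{notation}
For a group $G$ acting on $M$, let $[M,G]$ be the span of the vectors $(g-1)v$. Put $[M,G,G']=[[M,G],G']$. If $g_1,\dots,g_s$ generate $G$, then $[M,G]=\sum_i(g_i-1)M$. For a simple $FS_n$-module $D$, let
\[
f(D)=\dim\,[D,\Alt(X),\Alt(Y)],
\]
where $X$ and $Y$ are any two disjoint sets of size $\lfloor n/3\rfloor$.
\end{notation}

\begin{lemma}\label{lem:kappa}
There is an absolute constant $\kappa$ with the following property. If $n\geq5$, and $z\in A_n$ has prime order and at most four fixed points, then $A_n$ is generated by $\kappa$ conjugates of $z$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.1]{LS}, there is an absolute constant $c_0$ such that every nontrivial conjugacy class $K$ of a finite nonabelian simple group $G$ satisfies $K^s=G$ for all $s\geq c_0\log|G|/\log|K|$. The centralizer of $z$ has order at most $24\cdot2^n\lfloor n/2\rfloor!$, so this ratio of logarithms is bounded. Finally, $A_n$ is generated by two elements.
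\end{proof}

\begin{proposition}\label{prop:robust}
There are absolute constants $c_1>0$ and $n_1$ such that $f(D)\geq c_1\dim D$ whenever $n\geq n_1$ and $D$ is a simple $FS_n$-module that is not small.
\end{proposition}

\begin{proof}
Write $f=f(D)$, and assume throughout that $n$ is large. Choose $r\in\{3,5\}$ different from $p$. Put $k=\lfloor n/r\rfloor$ and $t=\lfloor k/4\rfloor$. For $1\leq i\leq k$, let $y_i$ be an $r$-cycle on $T_i=\{(i-1)r+1,\dots,ir\}$. For $I\subseteq\{1,\dots,k\}$, let $Q_I=\langle y_i\mid i\in I\rangle$. Any $t$ of the sets $T_i$ contain at most $\lfloor n/3\rfloor$ points in total.

For $R\subseteq\{1,\dots,k\}$, let $D_R$ be the sum of the common eigenspaces of the $y_i$ on which $y_i$ acts nontrivially exactly when $i\in R$. Then $D=\bigoplus_RD_R$, and $\dim D_R$ depends only on $|R|$. Let $d_1$ and $d_2$ be the total dimensions of the spaces $D_R$ with $|R|=1$ and with $|R|\geq2$, respectively. Lemma~\ref{lem:kappa}, applied to $y_1\cdots y_k$, gives
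\begin{equation}\label{eq:d0}
d_1+d_2\geq\dim\,(y_1\cdots y_k-1)D\geq\dim D/\kappa.
\end{equation}

\textbf{Step 1:} $k\leq d_2\leq9f$. By Corollary~\ref{cor:disjoint}, $(y_1-1)(y_2-1)D\neq0$. So $D_R\neq0$ for some $R$ of size $s\geq2$. Permuting the $y_i$ and replacing them by powers gives $\binom ks(r-1)^s\geq k$ nonzero common eigenspaces. Hence $d_2\geq k$.

Now take disjoint sets $I$ and $I'$ of size $t$. The sum of the spaces $D_R$ for which $R$ meets both $I$ and $I'$ is $[D,Q_I,Q_{I'}]$, and it has dimension at most $f$. Among the sets $R$ of any given size $s\geq2$, the proportion meeting both $I$ and $I'$ is at least $2t^2/(k(k-1))\geq1/9$. Hence $d_2\leq9f$.

\textbf{Step 2:} $\dim D^G\leq\beta$, where $G=\Alt\{r+1,\dots,n\}$ and $\beta$ is an absolute constant. Let $d=\dim D^G$. The direct sum of $d$ copies of $D$ is a quotient of the permutation module $F[S_n/G]$. By self-duality it is also a submodule. So $d^2$ is at most the dimension of the endomorphism ring of $F[S_n/G]$. This dimension is the number of double cosets of $G$ in $S_n$, which is bounded because $r\leq5$.

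\textbf{Step 3:} $d_1\leq\beta k+40f$. Let $Y\subseteq\{r+1,\dots,n\}$ be an interval of size $\lfloor n/3\rfloor$. Choose a set $I$ of size $t$ such that $1\in I$ and $T_i\cap Y=\varnothing$ for all $i\in I$. For $i\in I$, let $E_i$ be the sum of the spaces $D_R$ with $R\cap I=\{i\}$.

Each $E_i$ is a sum of common eigenspaces of $Q_I$, so it is stable under $\Alt(Y)$. The $E_i$ are independent and lie in $[D,Q_I]$. They are permuted transitively by permutations that centralize $\Alt(Y)$. Therefore
\[
t\dim\,[E_1,\Alt(Y)]\leq\dim\,[D,Q_I,\Alt(Y)]\leq f.
\]
Since $\Alt(Y)$ is generated by two elements, its fixed space in $E_1$ has codimension at most $2f/t$. As $D_{\{1\}}\subseteq E_1$, the vectors of $D_{\{1\}}$ fixed by $\Alt(Y)$ form a subspace of codimension at most $2f/t$ in $D_{\{1\}}$.

Cover $\{r+1,\dots,n\}$ by four such intervals, with consecutive ones overlapping. Their alternating groups generate $G$. By Step~2, $\dim D_{\{1\}}\leq\beta+8f/t$. Multiplying by $k\leq5t$ completes Step~3.

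Steps 1 and 3 give $d_1+d_2\leq(9\beta+49)f$. The proposition now follows from \eqref{eq:d0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If $p\nmid n$, the upper bound is contained in Proposition~\ref{prop:cycle}. If $p\mid n$, then $p\nmid n-1$. Since $\omega_n=\omega_{n-1}(1-\gamma)$, we get
\[
m_n(D)\leq m_{n-1}(D)\leq\frac{5\dim D}{n-1}\leq\frac{10\dim D}{n}.
\]

We turn to the lower bound. By Theorem~\ref{thm:main}, $m(D)\geq1$. This suffices if $D$ is small. It also suffices if $n$ is bounded, since $\dim D\leq\sqrt{n!}$. So we assume that $n$ is large and that $D$ is not small.

If $p\nmid n$, then $D=[D,A_n]$ is a sum of $\kappa$ translates of $(z_n-1)D$, by Lemma~\ref{lem:kappa}. Proposition~\ref{prop:cycle} gives $m(D)\geq\dim D/(2\kappa n)$.

Let $p\mid n$, and let $J$ be the set of integers $j$ prime to $p$ with $n/3<j<2n/3$. This set satisfies the hypotheses of Proposition~\ref{prop:two}. Since $p\nmid a$ implies $p\nmid n-a$, there are at least $n/13$ pairs $a<b$ in $J$ with $a+b=n$. For each such pair, Lemma~\ref{lem:kappa} shows that $[D,A_a,A_b]$ is a sum of $\kappa^2$ translates of $(z_a-1)(z_b-1)D$. Hence
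\[
\dim\,(z_a-1)(z_b-1)D\geq f(D)/\kappa^2.
\]
As $4ab\leq n^2$, Propositions~\ref{prop:two} and~\ref{prop:robust} give
\[
m(D)\geq\frac n{13}\cdot\frac{f(D)}{\kappa^2n^2}\geq\frac{c_1}{13\kappa^2}\cdot\frac{\dim D}{n}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor:gl} answers Problem~\ref{prob} completely when $\dim V\geq n$ or $p\nmid n$. In the remaining case it decides all but at most two of the modules $T(\lambda)$, since the weight $(n)$ does not occur in $L^n(V)$ for $n\geq2$. For those modules the answer can depend on $\dim V$. For example, if $p=n=3$, then $m(D^{(2,1)})=0$, but $L^3(V)\cong T(2,1)$ when $\dim V=2$.

\begin{problem}
Let $p\mid n$, and let $D^\lambda$ be an exception in Theorem~\ref{thm:main}. For which values of $\dim V<n$ is $T(\lambda)$ a summand of $L^n(V)$?
\end{problem}

We have not tried to optimize the constants in Theorem~\ref{thm:mult}. Swanson's estimates~\cite{Sw} in characteristic zero suggest a sharper statement.

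\begin{problem}
Is there a constant $C$ such that $n\,m(D)/\dim D\to1$ as $n\to\infty$, uniformly over all primes $p$ and all simple $FS_n$-modules $D$ with $\dim D\geq n^C$?
\end{problem}

\begin{table}[h]
\centering
\caption{The $p$-regular partitions $\lambda$ with $m(D^\lambda)=0$, for $2\leq n\leq6$}
\label{table}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $p=2$ & $p=3$ & $p=5$ & $p\geq7$\\ \hline
$2$ & $(2)$ & $(2)$ & $(2)$ & $(2)$\\
$3$ & $(3)$ & $(3),(2,1)$ & $(3),(1^3)$ & $(3),(1^3)$\\
$4$ & $(4),(3,1)$ & $(4),(2^2)$ & $(4),(2^2),(1^4)$ & $(4),(2^2),(1^4)$\\
$5$ & $(5)$ & $(5),(3,2)$ & $(5),(4,1),(2,1^3)$ & $(5),(1^5)$\\
$6$ & $(6),(4,2)$ & $(6),(3^2),(3,2,1)$ & $(6),(2^3),(2^2,1^2)$ & $(6),(2^3),(1^6)$\\ \hline
\end{tabular}
\end{table}

\end{document}
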